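\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\al}{\alpha}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{A short proof of the classification of Scopes classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Webster classified the Scopes equivalence classes of an affine categorical representation using the chambers of a finite hyperplane arrangement. We give a simpler proof. Its one categorical step is that the last differential of the Rickard complex is surjective on every object of the form $FX$, which follows from adjunction and the definition of divided powers. No perverse equivalences, highest weight objects or commutation formulas for divided powers are used. The same observation shows that a composite of Rickard complexes is $t$-exact only if each factor is.
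\end{abstract}

\maketitle

\section{Introduction}

Chuang and Rouquier \cite{CR08} discovered that the reflections in a Weyl group lift to derived equivalences in any integrable categorical representation. Thus, if an affine Lie algebra $\fg$ with Weyl group $W$ acts integrably on an abelian category $\cC=\bigoplus_\nu\cC_\nu$, each simple root gives an equivalence $\Theta_i\colon D^b(\cC_\nu)\to D^b(\cC_{s_i\nu})$. We call any composite $\Theta_{i_m}\cdots\Theta_{i_1}$, with $m\geq 0$, a {\bf Chuang--Rouquier equivalence}.

Two weights are {\bf Scopes equivalent} if some Chuang--Rouquier equivalence from one to the other is $t$-exact. Their weight categories are then equivalent as abelian categories; for symmetric groups, these are the Morita equivalences of Scopes \cite{Sco91}. Webster showed that this relation is governed by the {\bf support} $P=\{\nu\mid\cC_\nu\neq0\}$. To a dominant weight $\mu\in P$ he attached a hyperplane arrangement, whose regions are the {\bf Scopes chambers} of $\mu$ (see Section \ref{sec:chambers}), and he proved the following.

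\begin{itheorem}[{\cite[Th.~A]{Web}}]\label{th:A}
Let $\cC$ be a categorical module over an affine Lie algebra, with the same support as a simple highest weight module. Let $\mu$ be a dominant weight in the support, with stabilizer $W_\mu$.
\begin{enumerate}
\item The orbit $W\mu$ consists of finitely many Scopes equivalence classes.
\item These classes correspond bijectively to the $W_\mu$-orbits of Scopes chambers. The classes depend only on the support of $\cC$.
\end{enumerate}
\end{itheorem}

The aim of this note is to simplify the proof. We attach a set of positive real roots to every weight $\nu\in P$, dominant or not:
\[N_\nu=\{\al\in\Delta_+\mid \nu+\al\in P\text{ and }\nu-\al\in P\}.\]
Theorem \ref{th:A} follows in a few lines from the next statement.

\begin{itheorem}\label{th:B}
For $\cC$ as above, two weights $\nu,\nu'\in P$ are Scopes equivalent if and only if some $w\in W$ satisfies $w\nu=\nu'$ and $wN_\nu=N_{\nu'}$.
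\end{itheorem}

The substance of both theorems lies in showing that certain functors are \emph{not} $t$-exact. For a single $\Theta_i$, Webster cites the perversity of this equivalence \cite[Prop.~8.4]{CR}. He also gives a direct argument that the relevant divided power is not an equivalence, by passing to a highest weight object and decomposing a product $E^{(a)}F^{(b)}$ on it \cite[Lem.~3.1]{Web}. We replace both with one use of adjunction, which exhibits a nonzero object killed by $H^0\Theta_i$ (Lemma \ref{lem:one}). This object also obstructs the $t$-exactness of every composite beginning with $\Theta_i$, so the passage from one reflection to many is a short induction.

The set $N_\mu$ for dominant $\mu$, the reason it is finite, and the reduction to simple reflections come from \cite{Web}. The reduced-word half of our induction is the counterpart, in terms of roots, of the gallery argument in \cite[Lem.~2.1]{Web}. The vanishing in Lemma \ref{lem:one} is a small part of the known relation that $\Theta_i$ intertwines $E_i$ and $F_i$ up to shift (see \cite{Ver}), and the study of the differential through polynomial bases goes back to \cite[\S6]{CR08}. Our point is that this small part has an immediate proof and is enough.

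For Ariki--Koike algebras, finiteness is due to Amara-Omari and Schaps \cite{AS}, and Chuang and Tan \cite{CT} classify the Scopes classes by abacus invariants. Munasinghe and Webster \cite{MW} interpret the chambers through steadied quotients of KLRW algebras, and Lin and Qin \cite{LQ} use Theorem \ref{th:A} to count classes. We use none of these results. Nor do we revisit Webster's separate comparison of RoCK blocks with Lyle's Rouquier blocks.

\section{Background}

\subsection{Affine Lie algebras}

Let $\fg$ have Cartan subalgebra $\fh$, simple roots $\al_i$, null root $\delta$ and canonical central element $\delta^\vee$. We write $\Delta$ for the set of \emph{real} roots and $\Delta_+$ for the positive ones. The reflection $s_i$ permutes $\Delta_+\setminus\{\al_i\}$, and if $w=s_{i_m}\cdots s_{i_1}$ is reduced with $m\geq1$, then $w\al_{i_1}$ is negative \cite[Lem.~3.7, 3.11]{Kac}.

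The hyperplanes $\al^\vee=0$, for $\al\in\Delta$, cut the affine space
\[\fh^*_1=\{\lambda\in\fh^*/\mathbb{C}\delta\mid \delta^\vee(\lambda)=1,\ \al_i^\vee(\lambda)\in\mathbb{R}\text{ for all }i\}\]
into the alcoves $wA$ for $w\in W$, where $A$ is the dominant alcove. The coroot $\al^\vee$ is positive on $wA$ exactly when $\al\in w\Delta_+$.

Throughout, $P$ is the set of weights of an integrable simple module $V(\Lambda)$ with highest weight $\Lambda$. It is $W$-invariant, and its strings in the direction of a real root are finite and unbroken \cite[Prop.~3.6, 3.7]{Kac}.

\subsection{Scopes chambers}\label{sec:chambers}

For $\nu\in P$, put
\[R_\nu=\{\al\in\Delta\mid \nu+\al\in P\text{ and }\nu-\al\in P\},\qquad N_\nu=R_\nu\cap\Delta_+.\]
These sets are finite, since $\al\in N_\nu$ implies $0<\al\leq\Lambda-\nu$. The invariance of $P$ gives $wR_\nu=R_{w\nu}$. Since $s_i$ changes the sign of no roots other than $\pm\al_i$, it follows that
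\begin{equation}\label{eq:move}
\al_i\notin N_\nu\quad\Longrightarrow\quad s_iN_\nu=N_{s_i\nu}.
\end{equation}

If $\al^\vee(\nu)=k\geq0$ and $\nu+\al\in P$, then $P$ contains the string from $\nu+\al$ to its reflection $\nu-(k+1)\al$, and so contains $\nu-\al$. Thus
\begin{equation}\label{eq:oneside}
\al\in R_\nu\iff\nu+\al\in P\qquad\text{whenever }\al^\vee(\nu)\geq0.
\end{equation}
For dominant $\mu$, we therefore have $N_\mu=\{\al\in\Delta_+\mid\mu+\al\in P\}$, which is the set used in \cite{Web}. The {\bf Scopes chambers} of $\mu$ are the regions into which the hyperplanes $\al^\vee=0$, for $\al\in N_\mu$, cut $\fh_1^*$. There are finitely many of them, and $W_\mu$ permutes them because it preserves $R_\mu$.

\subsection{Categorical actions}

As in \cite{Web}, a categorical module is a representation of the Kac--Moody 2-category of $\fg$ \cite{Rou} on abelian categories $\cC_\nu$, linear over a field $\mathbb{K}$. We assume that its support is $P$. Fix $i$, and write $E,F$ for the exact, biadjoint functors that add and subtract $\al_i$ from the weight. We need three standard facts, each of which also holds with $E,F$ exchanged and the sign of $\al_i^\vee$ reversed.

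\smallskip
\noindent (i) {\it The $\mathfrak{sl}_2$ relation.} If $\al_i^\vee(\lambda)=n>0$, then $EF\cong FE\oplus\mathrm{id}^{\oplus n}$ on $\cC_\lambda$. In particular, $F$ kills no nonzero object of $\cC_\lambda$.

\smallskip
\noindent (ii) {\it Divided powers.} The ring $\Pol_n=\mathbb{K}[x_1,\dots,x_n]$ is free over its subring $\Sym_n$ of symmetric polynomials. The nilHecke algebra, which is the matrix algebra $\operatorname{End}_{\Sym_n}(\Pol_n)$, acts on $F^n$, with $x_j$ acting by a fixed endomorphism $x$ of $F$ on the $j$th factor. The divided power $F^{(n)}\subset F^n$ is the image of an idempotent that projects $\Pol_n$ onto $\Sym_n$, so $F^n=\Pol_n\otimes_{\Sym_n}F^{(n)}$; see \cite{Lau10,Rou}.

Inside $F^{k+1}$, we then have $F^{(k)}F=\Sym_k[x_{k+1}]\otimes_{\Sym_{k+1}}F^{(k+1)}$. The powers $1,x_{k+1},\dots,x_{k+1}^k$ form a basis of $\Sym_k[x_{k+1}]$ over $\Sym_{k+1}$, so
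\begin{equation}\label{eq:split}
F^{(k)}F=\bigoplus_{a=0}^k x_{k+1}^aF^{(k+1)}.
\end{equation}
Let $\iota\colon F^{(k+1)}\to F^{(k)}F$ be the inclusion of the summand with $a=0$.

\smallskip
\noindent (iii) {\it The Rickard complex.} If $k=\al_i^\vee(\nu)\geq0$, then $\Theta_i$ is given on $\cC_\nu$ by the bounded complex
\[\cdots\longrightarrow F^{(k+2)}E^{(2)}\longrightarrow F^{(k+1)}E\overset{d}{\longrightarrow}F^{(k)},\qquad d=F^{(k)}\varepsilon\circ\iota E,\]
where $F^{(k)}$ is in degree $0$ and $\varepsilon\colon FE\to\mathrm{id}$ is the counit. For $k<0$, exchange $E,F$ and replace $k$ by $-k$. This is the convention of \cite[(3), (4), \S4.1]{Cau15}, which is also used in \cite{Web}. The complex induces an equivalence $D^b(\cC_\nu)\to D^b(\cC_{s_i\nu})$ \cite[Th.~6.4]{CR08}, as the statement of Theorem \ref{th:A} presupposes. Having no terms in positive degree, it sends $D^{\leq n}$ into $D^{\leq n}$ for every $n$.

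\section{Scopes classes}

\subsection{Exactness of Chuang--Rouquier equivalences}

We start with one reflection.

\begin{lemma}\label{lem:one}
Let $\nu\in P$. If $\al_i\notin N_\nu$, then $\Theta_i$ is $t$-exact on $D^b(\cC_\nu)$. If $\al_i\in N_\nu$, then $H^0(\Theta_iM)=0$ for some nonzero $M\in\cC_\nu$.
\end{lemma}

\begin{proof}
By the symmetry between $E$ and $F$, we may assume that $k=\al_i^\vee(\nu)\geq0$. If $\al_i\notin N_\nu$, then $\cC_{\nu+\al_i}=0$ by \eqref{eq:oneside}. So $E$ vanishes on $\cC_\nu$, and $\Theta_i$ is the exact functor $F^{(k)}$.

If $\al_i\in N_\nu$, choose any nonzero $X\in\cC_{\nu+\al_i}$ and let $M=FX$, which is nonzero by (i). By adjunction, every morphism $f\colon FX\to M$ is of the form $\varepsilon_M\circ F(g)$ for some $g\colon X\to EM$. The naturality of $\iota$ gives
\[F^{(k)}(f)\circ\iota_X=F^{(k)}(\varepsilon_M)\circ\iota_{EM}\circ F^{(k+1)}(g)=d_M\circ F^{(k+1)}(g).\]
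Taking $f=x^a$, we see that the image of $d_M$ contains the summand $x_{k+1}^aF^{(k+1)}X$ of $F^{(k)}M$ for each $a$. By \eqref{eq:split}, $d_M$ is surjective.
\end{proof}

\begin{proposition}\label{prop:word}
Let $\nu\in P$ and $w=s_{i_m}\cdots s_{i_1}$, and consider $\Theta=\Theta_{i_m}\cdots\Theta_{i_1}$ on $D^b(\cC_\nu)$.
\begin{enumerate}
\item If $\Theta$ is $t$-exact, then so is each of its factors, and $wN_\nu=N_{w\nu}$.
\item If the word is reduced and $wN_\nu=N_{w\nu}$, then $\Theta$ is $t$-exact.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Put $i=i_1$. Either hypothesis forces $\al_i\notin N_\nu$. In (2), this is because $w\al_i$ is negative. In (1), Lemma \ref{lem:one} would otherwise give a nonzero $M\in\cC_\nu$ with $\Theta_iM\in D^{\leq-1}$. Then $\Theta M$ would be a nonzero object of $D^{\leq-1}$, contradicting $t$-exactness.

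Hence $\Theta_i$ is a $t$-exact equivalence by Lemma \ref{lem:one}, and $s_iN_\nu=N_{s_i\nu}$ by \eqref{eq:move}. So neither the $t$-exactness of $\Theta$ nor the equation $wN_\nu=N_{w\nu}$ is affected when we delete the letter $i_1$ and replace $\nu$ by $s_i\nu$. The inductive hypothesis finishes the proof.
\end{proof}

The two parts of Proposition \ref{prop:word} give the two directions of Theorem \ref{th:B}. In particular, Scopes equivalence is an equivalence relation.

\subsection{Classes and chambers}

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $C_w$ be the Scopes chamber containing $wA$. Every chamber has this form, and $uC_w=C_{uw}$ for $u\in W_\mu$. So
\[w^{-1}\mu\longmapsto W_\mu\cdot C_w\]
is a well-defined surjection from $W\mu$ to the finite set of $W_\mu$-orbits of chambers. We claim that its fibers are the Scopes classes.

A chamber is determined by the set of roots in $R_\mu$ whose coroots are positive on it. For $C_w$, this set is $R_\mu\cap w\Delta_+=wN_{w^{-1}\mu}$. Now let $\nu=w^{-1}\mu$ and $\nu'=v^{-1}\mu$. The elements of $W$ taking $\nu$ to $\nu'$ are the $v^{-1}uw$ with $u\in W_\mu$, and
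\[v^{-1}uwN_\nu=N_{\nu'}\iff uwN_\nu=vN_{\nu'}\iff uC_w=C_v.\]
The claim follows from Theorem \ref{th:B}. This gives both the bijection and finiteness. The map was defined using only $P$, so the classes depend only on the support.
\end{proof}

\begin{remark}
Scopes equivalence is often defined as the relation generated by the individual $t$-exact functors $\Theta_i$. By Proposition \ref{prop:word}(1), this is the same relation.

One can also generate it by those divided powers $F^{(k)}\colon\cC_\nu\to\cC_{s_i\nu}$, with $k=\al_i^\vee(\nu)>0$, which are equivalences, as in \cite[\S3.1]{Web}. Indeed, if $\al_i\notin N_\nu$, then $F^{(k)}=\Theta_i$ is an equivalence. Conversely, suppose that $F^{(k)}$ is an equivalence, and let $X\in\cC_{\nu+\al_i}$. Its natural endomorphism $x_1+\dots+x_k$ then commutes with every endomorphism of $F^{(k)}FX$, and so preserves the summand $F^{(k+1)}X$. So does the symmetric polynomial $x_1+\dots+x_{k+1}$, and hence so does $x_{k+1}$. But $x_{k+1}$ carries this summand isomorphically onto the next one in \eqref{eq:split}. Therefore $F^{(k)}FX=0$, so $FX=0$ and $X=0$. That is, $\al_i\notin N_\nu$.
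\end{remark}

\section{Examples}

\subsection{Level 1}

Let $\fg=\widehat{\mathfrak{sl}}_e$ and $\Lambda=\Lambda_0$, with the usual invariant form normalized by $(\Lambda_0,\Lambda_0)=0$. A weight $\nu$ congruent to $\Lambda_0$ modulo the root lattice lies in $P$ exactly when $b=-\frac12(\nu,\nu)$ is nonnegative \cite[\S12.6]{Kac}. For Hecke algebras of symmetric groups, $b$ is the $e$-weight of the block. Replacing $\nu$ by $\nu\pm\al$ replaces $b$ by $b\mp\al^\vee(\nu)-1$, so
\[N_\nu=\{\al\in\Delta_+ : |\al^\vee(\nu)|<b\}.\]
Thus $\Theta_i$ is $t$-exact exactly when $|\al_i^\vee(\nu)|\geq b$, which is the condition of \cite{Sco91}.

\subsection{Ariki--Koike algebras}

Our Chuang--Rouquier equivalences are arbitrary words in the $\Theta_i$. Words in the $\Theta_i^{-1}$ give the same relation, since an equivalence is $t$-exact if and only if its inverse is. The following example shows that Theorem \ref{th:A} would be false if arbitrary mixed words were allowed.

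Let $\fg=\widehat{\mathfrak{sl}}_3$ and $\Lambda=4\Lambda_1$. Let $\cC$ be the category of finite-dimensional modules over the corresponding complex Ariki--Koike algebras, which categorifies $V(\Lambda)$ \cite{Ari96}. The weight spaces of $V(\Lambda)$ with weights in $\Lambda+\mathbb{Z}\al_1+\mathbb{Z}\al_2$ form the $\mathfrak{sl}_3$-module $\Sym^4\mathbb{C}^3$. Consider $\nu=\Lambda-2\al_1-\al_2$, which is the weight $(2,1,1)$ of this module. It is dominant with stabilizer $\{1,s_2\}$, and $\cC_\nu$ has one simple object.

For $i=1,2$, we have $\al_i\in N_\nu$ and $\nu+2\al_i\notin P$, so $\Theta_i$ has terms only in degrees $-1$ and $0$ on $\cC_\nu$. By Lemma \ref{lem:one}, the right exact functor $H^0\Theta_i$ kills a nonzero object, hence the simple object, hence all of $\cC_\nu$. So $\Theta_1[-1]$ and $\Theta_2[-1]$ are $t$-exact on $D^b(\cC_\nu)$, and therefore so is
\[\Theta_1\Theta_2^{-1}\colon D^b(\cC_\nu)\to D^b(\cC_{s_1\nu}).\]
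However, the only elements of $W$ taking $\nu$ to $s_1\nu$ are $s_1$ and $s_1s_2$, which send $\al_1$ and $\al_2$, respectively, to negative roots. Thus $\nu$ and $s_1\nu$ are not Scopes equivalent, and they correspond to different orbits of chambers.

\end{document}
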